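# Critical zeros of shifted combinations of completed Dirichlet series: a sharp linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribeiro and Yakubovich proved that certain sums of vertical shifts of the completed zeta function of $\vartheta^\alpha$, weighted by Kummer functions with a restricted parameter $z$, have infinitely many critical zeros. Ribeiro later obtained $\gg T^{1/2}/\log T$ zeros for symmetric shifts and small real $z$. We obtain $\gg T$ zeros for every $\alpha>0$, every complex $z$ and arbitrary bounded shifts. For $\alpha>4$ we show that $T$ is the exact order, unless the sum vanishes identically. For finite sums with $\alpha=1$ or $2$ we obtain $\gg T\log T$ zeros.

## 1. Introduction

Let $\vartheta(\tau)=\sum_{n\in\mathbb Z}e^{\pi in^2\tau}$. For real $\alpha>0$ write
$$\vartheta(\tau)^\alpha=1+\sum_{n\ge1}r_\alpha(n)e^{\pi in\tau},\qquad \zeta_\alpha(s)=\sum_{n\ge1}\frac{r_\alpha(n)}{n^s},\qquad \eta_\alpha(s)=\pi^{-s}\Gamma(s)\zeta_\alpha(s).$$
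The following facts are standard [LR, RY]. The coefficients grow polynomially, and $r_\alpha(1)=2\alpha$. The function $\eta_\alpha$ is meromorphic, has poles only at $0$ and $\alpha/2$, and satisfies $\eta_\alpha(s)=\eta_\alpha(\alpha/2-s)$. The function $\zeta_\alpha$ has polynomial growth in vertical strips. Also $\zeta_1(s)=2\zeta(2s)$ and $\zeta_2(s)=4\zeta_{\mathbb Q(i)}(s)$.

Put $k=\alpha/2$ and $\Lambda(t)=\eta_\alpha(k/2+it)$, which is real for real $t$. Throughout, $(\lambda_j)$ is a nonempty, finite or infinite, bounded sequence of distinct real numbers. The $c_j$ are nonzero real numbers with $\sum|c_j|<\infty$. We study
$$F(t)=\sum_j c_j\,W(t+\lambda_j)\,\Lambda(t+\lambda_j).$$
For the weight
$$W_z(t)={}_1F_1\Big(\frac k2-it;k;\frac{z^2}4\Big)+{}_1F_1\Big(\frac k2+it;k;\frac{\bar z^2}4\Big),$$
this is the function $F_{z,\alpha}(\alpha/4+it)$ of [RY].

### Previous results

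For $\alpha=1$, the existence of infinitely many real zeros was proved by Dixit, Robles, Roy and Zaharescu [DRRZ] when $z=0$, and by Dixit, Kumar, Maji and Zaharescu [DKMZ] for restricted $z$. Ribeiro and Yakubovich [RY, Theorem 1.1] proved it for all $\alpha>0$. They assume that $(\lambda_j)$ attains its bounds and that $|\operatorname{Re}z|,|\operatorname{Im}z|<\sqrt{\pi\alpha/2}$.

The best quantitative result known to me is Ribeiro's [Ri, Theorem 1.1], which gives $\gg T^{1/2}/\log T$ zeros in $[0,T]$. It assumes in addition that the shifts come in pairs $\pm\lambda_j$ with equal coefficients, and that $z$ is real with $|z|\le\frac16\sqrt{\pi\alpha/2}$.

More is known for a single unweighted term. Siegel [Si] found the exact order $T$ for integers $\alpha\ge4$. The order is $T\log T$ for $\alpha=1$ (Selberg [S1]; see [AF] for the recent proportion $2/3$) and for $\alpha=2$ (see also Rezvyakova [Re]). These results do not cover sums of shifts; compare [Ri, Remark 1.2].

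### New results

Let $N(T)$ count the zeros of $F$ in $[T,2T]$ with multiplicity. Let $N^*(T)$ count its sign changes there.

**Theorem 1.** *Let $W\not\equiv0$ be an entire function of order less than $1$ that is real on $\mathbb R$. For all large $T$:*

**(a)** *$N^*(T)\gg T$, for every $\alpha>0$.*

**(b)** *If $\alpha>4$, then $N(T)\ll T$. Hence $N^*(T)\asymp N(T)\asymp T$.*

**(c)** *If $\alpha\in\{1,2\}$ and the sum is finite, then $N^*(T)\gg T\log T$.*

**Corollary 2.** *Theorem 1 applies to $W=W_z$ for every $z\in\mathbb C$ with $e^{z^2/4}\ne-1$. If $e^{z^2/4}=-1$, then $F_{z,\alpha}$ vanishes identically on the critical line.*

By (b), the bound in (a) is the best that holds for all $\alpha$. The order in (c) is already best possible for a single term. I do not determine the exact order in the remaining cases with $\alpha\le4$. Theorem 3 in §9 extends (a) to cusp forms and Dirichlet $L$-functions.

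### Method

We start from the Fourier-transform form of the Hardy–Littlewood method [T, Chapter X]. A dissection by Ford circles bounds short integrals of $F$ from above. The main work is to bound short integrals of $|F|$ from below, since infinitely many shifts might cancel. This takes different arguments for $\alpha<2$, $\alpha>2$ and $\alpha=2$.

Parts (a) and (b) use only classical facts. Part (c) adapts Selberg's method for linear combinations [S3] and quotes mollified moment estimates. For $\alpha=2$ these come from the preprint [Re].

**Conventions.** The symbols $\mathbb P$ and $\mathbb E$ refer to $t$ uniformly distributed in $[T,2T]$. Constants may depend on $\alpha$, $W$, $(c_j)$ and $(\lambda_j)$. We write $\widehat g(u)=\int_{\mathbb R}g(t)e^{-iut}dt$.

## 2. Removing the weight

**Proof of Corollary 2.** Let $w=z^2/4$. For $n\ge1$ we have $|(a)_n|\le2^n(|a|^n+n^n)$ and $(k)_n\ge k2^{-n}n!$. The power series therefore gives ${}_1F_1(a;k;w)\ll\exp(4\sqrt{|aw|})$. So $W_z$ is entire of order at most $1/2$, and it is real on $\mathbb R$.

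Since $W_z(-ik/2)=1+e^{\bar w}$, it is not identically zero when $e^w\ne-1$. If $e^w=-1$, then $\bar w=-w$, and Kummer's identity ${}_1F_1(a;k;w)=e^w{}_1F_1(k-a;k;-w)$ gives $W_z\equiv0$. ∎

**Lemma 1.** *There are $\varepsilon_0>0$ and sets $\mathcal G\subset[T,2T]$, with complement of measure $O(T^{1-\varepsilon_0})$, such that for $t\in\mathcal G$ we have $W(t)\neq0$ and*
$$\Big|\frac{W(t+h)}{W(t)}-1\Big|\le\exp(|h|T^{-\varepsilon_0})-1\qquad(h\in\mathbb C).$$

*Proof.* Choose $\rho<1$ greater than the order of $W$. Then $W$ has $O(r^\rho)$ zeros $a$ with $|a|\le r$, for $r\ge 1$. By Hadamard's theorem,
$$W(t+h)/W(t)=\prod_a\big(1+h/(t-a)\big).$$
It therefore suffices to have $\sum_a|t-a|^{-1}\le T^{-\varepsilon_0}$.

The zeros with $|a|>4T$ contribute $O(T^{\rho-1})$ to this sum. Discard those $t$ within distance $1$ of $\operatorname{Re}a$ for some zero with $|a|\le4T$. They have measure $O(T^\rho)$. The integral of the sum over the remaining $t$ is $O(T^\rho\log T)$. Markov's inequality gives the lemma with $\varepsilon_0=(1-\rho)/3$. ∎

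Define $Y$ and $\gamma$ by
$$Y(t)=T^{(1-k)/2}e^{(\pi/2-1/T)t}\Lambda(t)=\gamma(t)\,\zeta_\alpha(k/2+it).$$
For $T/4\le t\le4T$ and complex $|h|\le T^{1/3}$, Stirling's formula gives
$$|\gamma(t)|\asymp1,\qquad \gamma(t+h)=\gamma(t)(t/\pi)^{ih}\Big(1+O\Big(\frac{1+|h|^2}T\Big)\Big).\tag{1}$$
Put
$$b_j=c_je^{-\pi\lambda_j/2},\qquad G(t)=\sum_jb_jY(t+\lambda_j),\qquad B(u)=\sum_jb_je^{i\lambda_ju},$$
so that $\widehat G=B\widehat Y$. For $t\in\mathcal G$ set
$$F_t(h)=T^{(1-k)/2}e^{(\pi/2-1/T)(t+h)}\frac{F(t+h)}{W(t)}=\sum_jb_je^{\lambda_j/T}\frac{W(t+h+\lambda_j)}{W(t)}Y(t+h+\lambda_j).\tag{2}$$
This is holomorphic for $|h|\le T/2$ and has the same zeros and sign changes as $F(t+h)$. For bounded complex $h$, Lemma 1 gives
$$F_t(h)=G(t+h)+O\Big(T^{-\varepsilon_0}\sum_j|b_j|\,|Y(t+h+\lambda_j)|\Big).\tag{3}$$

**Lemma 2.** *There is $c_0>0$ such that every closed real interval of length $1/4$ contains a point $\xi$ with $|B(\xi)|\ge c_0$.*

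*Proof.* Otherwise $B(x_n+u)\to0$ on $[0,1/4]$ for some real sequence $x_n$. Pass to a subsequence along which $e^{i\lambda_jx_n}\to\omega_j$ for every $j$. The entire function $\sum b_j\omega_je^{i\lambda_ju}$ then vanishes on $[0,1/4]$, hence identically. But its mean value on $\mathbb R$ against $e^{-i\lambda_1u}$ is $b_1\omega_1\ne0$. ∎

## 3. The Fourier transform of $Y$

Let $f=\vartheta^\alpha$, $\delta=1/T$, $x=e^{u+i(\pi/2-\delta)}$ and $\tau=ix=-e^{u-i\delta}$. Mellin inversion, with the contour moved past the pole at $s=k$, gives
$$\widehat Y(u)=2\pi T^{(1-k)/2}\big(x^{k/2}(f(\tau)-1)-x^{-k/2}\big).\tag{4}$$
For coprime $p,q\ge1$ put $u_{p,q}=\log(p/q)$ and
$$y_{p,q}(u)=\frac{\operatorname{Im}\tau}{|q\tau+p|^2}=\frac{\sin\delta}{2pq(\cosh(u-u_{p,q})-\cos\delta)}\ll\frac{T}{pq\,(1+T|u-u_{p,q}|)^2}.\tag{5}$$
The intervals $I_{p,q}=\{u:y_{p,q}(u)>1\}$ are disjoint, because Ford discs are disjoint. If $u\in I_{p,q}$, then (5) gives
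$$pq\le T,\qquad |u-u_{p,q}|\le(pqT)^{-1/2}.\tag{6}$$
Let $\mathcal R$ be the set of these coprime pairs with $pq$ even.

**Lemma 3.** *On $I_{p,q}$, for $(p,q)\in\mathcal R$, we have $\widehat Y(u)\ll T^{1/2}y_{p,q}(u)^{k/2}$. Outside these intervals,*
$$\widehat Y(u)\ll T^{1/2}\min\big(1,(Te^{-|u|})^{k/2}\big).$$

*Proof.* For $u>\log T+1$, use (4) and $f(\tau)-1\ll e^{-\pi\operatorname{Im}\tau}$. The range $u<-\log T-1$ follows, since $Y$ is real.

Suppose $|u|\le\log T+1$. Then (4) gives
$$\widehat Y(u)\ll T^{1/2}\big(1+(\operatorname{Im}\tau)^{k/2}|f(\tau)|\big).$$
Choose $g\in SL_2(\mathbb Z)$, with bottom row $(q,p)$ and $q\ge0$, that takes $\tau$ into the standard fundamental domain. The transformation laws of the Jacobi theta constants give
$$(q\tau+p)^4\vartheta(\tau)^8=\vartheta_\nu(g\tau)^8,\tag{7}$$
where $\nu=2$ if $p$ and $q$ are both odd, and $\nu\in\{3,4\}$ otherwise.

Hence $(\operatorname{Im}\tau)^{k/2}|f(\tau)|\ll(\operatorname{Im}g\tau)^{k/2}$. When $pq$ is odd the left side is $O(1)$, since $\vartheta_2$ decays exponentially at $i\infty$. If $pq\le0$, then $\operatorname{Im}g\tau\le e$ in our range of $u$. In the remaining case, $(p,q)\in\mathcal R$ and $\operatorname{Im}g\tau=y_{p,q}(u)$. The lemma follows. ∎

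Define
$$M=\begin{cases}1,&k<1,\\ \sqrt{\log T},&k=1,\\ T^{(k-1)/2},&k>1.\end{cases}$$

**Lemma 4.** *Uniformly for $v\in\mathbb R$ and $1\le H\le\sqrt T$,*
$$\int_v^{v+1}|\widehat Y|^2\ll TM^2,\qquad \int_{\mathbb R}|Y|^2\ll TM^2\log T,\tag{8}$$
$$\mathbb E\Big|\int_t^{t+H}G\Big|^2\ll HM^2.\tag{9}$$

*Proof.* Let $\kappa=\max(k,3/4)$. Since $y_{p,q}>1$ on $I_{p,q}$, Lemma 3 and (5) give
$$\int_{I_{p,q}}|\widehat Y|^2\ll T\int_{\mathbb R}y_{p,q}^\kappa\ll(T/pq)^\kappa.\tag{10}$$
Suppose a family of pairs has $O(\varepsilon X)$ members with $pq\le X$, for every $X\ge1$. By partial summation, the sum of the bounds (10) over its members with $pq\le T$ is $O(\varepsilon TM^2)$.

If $I_{p,q}$ meets $[v,v+1]$ and $pq\le X$, then $p\ll\sqrt{Xe^v}$ and $q\ll\sqrt{Xe^{-v}}$. There are $O(X)$ such pairs. With Lemma 3 this proves the first bound in (8). The second follows by Plancherel's theorem and the decay of $\widehat Y$ for $|u|>\log T+1$.

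Now let $T^{-1/2}\le\varepsilon\le1$, and suppose that $I_{p,q}$ meets $[-\varepsilon,\varepsilon]$, with $(p,q)\in\mathcal R$. Since $(1,1)\notin\mathcal R$, (6) gives $0<|p-q|\ll\varepsilon q$. Each $q$ admits $O(\varepsilon q)$ values of $p$, so there are $O(\varepsilon X)$ such pairs with $pq\le X$. Therefore
$$\int_{-\varepsilon}^{\varepsilon}|\widehat Y|^2\ll\varepsilon TM^2.\tag{11}$$
By Plancherel, the left side of (9) is $\ll T^{-1}\int\min(H^2,u^{-2})|\widehat Y(u)|^2du$. Apply (11) on $|u|\le1/H$ and dyadically on $1/H<|u|\le1$, and apply (8) on $|u|>1$. ∎

## 4. A criterion for sign changes

**Proposition 5.** *Suppose there are constants $R,c>0$ such that, for all large $T$,*
$$\mathbb P\Big(\int_{t-R}^{t+R}|G|\ge cM\Big)\ge c.\tag{12}$$
*Then $N^*(T)\gg T$.*

*Proof.* Let $E\subset[T,2T]$ be the event in (12). Let $H\ge\max(1,5R)$ be fixed, and let $m(t)$ be the measure of $E\cap[t+R,t+H-R]$. Then $m(t)\le H$, and $\mathbb E\,m\ge cH/2$ for large $T$. So $m(t)\ge cH/4$ with probability at least $c/4$. For these $t$,
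$$\int_t^{t+H}|G|\ge\frac1{2R}\int_{t+R}^{t+H-R}\Big(\int_{v-R}^{v+R}|G|\Big)dv\ge c'HM,\qquad c'=\frac{c^2}{8R}.$$
By (9), the probability that $|\int_t^{t+H}G|>c'HM/2$ is $O(1/H)$. Fix $H$ so large that it is below $c/16$.

By Lemma 1, (3) and (8), with probability $1-o(1)$ we have $t\in\mathcal G$, $t\le2T-H$ and
$$\int_0^H|F_t(h)-G(t+h)|\,dh<c'HM/4.$$
Thus $\int_0^H|F_t|>|\int_0^HF_t|$ with probability at least $c/8$. In that event $F$ changes sign in $(t,t+H)$. Each sign change accounts for a set of $t$ of measure at most $H$, so $N^*(T)\ge cT/(8H)$. ∎

Sections 5–7 verify (12), and so prove Theorem 1(a).

## 5. The case $\alpha<2$

Here $M=1$, and we isolate the first Dirichlet coefficient. By Lemma 2, choose
$$\xi\in[\log(1.2T/\pi),\log(1.8T/\pi)]\quad\text{with}\quad|B(\xi)|\ge c_0.$$
For a constant $\nu>0$ let $w(h)=(4\pi\nu)^{-1/2}e^{-h^2/4\nu}$, and put
$$V(t)=\int_{\mathbb R}G(t+h)e^{-i\xi h}w(h)\,dh.$$

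In each term of $G$, move the contour to a fixed line $\operatorname{Im}h=-\sigma_0$ on which the Dirichlet series converges absolutely. The pole and the range $|h|>T^{1/4}$ contribute $o(1)$, because of the Gaussian. On the new line $|(t/\pi)^{ih}e^{-i\xi h}|\asymp1$. So (1) and termwise integration give, uniformly on $[T,2T]$,
$$V(t)=\gamma(t)\sum_{n\ge1}\frac{r_\alpha(n)}{n^{k/2+it}}\,B\Big(\log\frac t{\pi n}\Big)\exp\Big(-\nu\Big(\log\frac t{\pi n}-\xi\Big)^2\Big)+o(1).$$

Restrict $t$ by $|\log(t/\pi)-\xi|\le a$, where $a\le1/10$. The terms with $n\ge2$ contribute at most
$$\sum_j|b_j|\sum_{n\ge2}|r_\alpha(n)|\,e^{-\nu(\log n)^2/4}$$
to the sum. Fix $\nu$ so large that this is below $c_0r_\alpha(1)/4$. Since $B$ is uniformly Lipschitz on $\mathbb R$, we can then fix $a>0$ so small that the term $n=1$ has modulus at least $c_0r_\alpha(1)/2$. Hence $|V(t)|\gg1$ on a subinterval of $[T,2T]$ of length $\gg T$.

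Let $V_R$ be the part of $V$ coming from $|h|>R$. Integration by parts gives
$$\Big|\int_{|h|>R}w(h)e^{i(u-\xi)h}dh\Big|\le\frac{\epsilon(R)}{1+|u-\xi|},$$
where $\epsilon(R)\to0$ as $R\to\infty$. Plancherel and the first bound in (8) give $\mathbb E|V_R|^2\ll\epsilon(R)^2$. For a large fixed $R$, therefore, $|V-V_R|\gg1$ with probability $\gg1$. Since $w$ is bounded, (12) follows.

## 6. The case $\alpha>2$, and the upper bound

### Proof of (12)

Here $k>1$, and we isolate one cusp. The numbers $u_{p,q}$ with $(p,q)\in\mathcal R$ are dense in $\mathbb R$. So we can fix $(p_0,q_0)\in\mathcal R$ such that $B(u_0)\ne0$, where $u_0=u_{p_0,q_0}$.

By (7), which holds for every $g\in SL_2(\mathbb Z)$, the function $f(\tau)(-i(q_0\tau+p_0))^k$ tends to a constant of modulus $1$ as $\operatorname{Im}\tau/|q_0\tau+p_0|^2\to\infty$. For $u=u_0+v/T$ with $v$ fixed,
$$-i(q_0\tau+p_0)\sim p_0(1+iv)/T.$$
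Thus (4) gives, for a constant $C_0\ne0$,
$$\frac{\widehat Y(u_0+v/T)}{TM}\longrightarrow C_0(1+iv)^{-k}.\tag{13}$$
For $u\in I_{p_0,q_0}$, the left side is $O((1+|v|)^{-k})$ by Lemma 3 and (5).

For fixed $R\ge1$ consider
$$V(t)=\frac1{2R}\int_{-R}^RG(t+h)e^{-iu_0h}dh=\frac1{2\pi}\int_{\mathbb R}\widehat Y(u)B(u)\frac{\sin R(u-u_0)}{R(u-u_0)}e^{iut}du.$$
Write $V=V_0+V_1$, where $V_0$ is the contribution of $u\in I_{p_0,q_0}$. For $y>0$,
$$\frac1{2\pi}\int_{\mathbb R}(1+iv)^{-k}e^{ivy}dv=\frac{y^{k-1}e^{-y}}{\Gamma(k)}.$$
So (13) and dominated convergence give, uniformly on $[T,2T]$,
$$\frac{|V_0(t)|}M=\frac{|C_0B(u_0)|}{\Gamma(k)}(t/T)^{k-1}e^{-t/T}+o(1).\tag{14}$$
The main term has a positive lower bound independent of $R$.

Let $\theta_{p,q}=\min(1,(R|u_{p,q}-u_0|)^{-1})$, and let $\sum'$ run over $\mathcal R\setminus\{(p_0,q_0)\}$. Outside the intervals of Lemma 3, the integral of $|\widehat Y|^2$ is $O(T\log T)=o(TM^2)$. Each fixed $I_{p,q}$ shrinks to $u_{p,q}$ as $T\to\infty$. Hence Plancherel, (10) and dominated convergence give
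$$\limsup_{T\to\infty}M^{-2}\,\mathbb E|V_1|^2\ll{\sum}'(pq)^{-k}\theta_{p,q}^2.$$
Since $k>1$, the right side tends to $0$ as $R\to\infty$. For a large fixed $R$, (14) and Chebyshev's inequality now give (12).

### Proof of Theorem 1(b)

Let $k>2$. Lemma 3 and (5) give $\int_{I_{p,q}}|\widehat Y|\ll M(pq)^{-k/2}$. The integral of $|\widehat Y|$ outside these intervals is $O(T^{1/2}\log T)=o(M)$. So
$$\limsup_{T\to\infty}M^{-1}\sup_t|V_1(t)|\ll{\sum}'(pq)^{-k/2}\theta_{p,q},$$
which again tends to $0$ as $R\to\infty$. For a large fixed $R$, (14) now shows that
$$\max_{-R\le h\le R}|G(t+h)|\gg M\quad\text{for every }t\in[T,2T].$$

Fix $0<y_0<k/2-1$. For real $t$ and $|y|\le y_0$,
$$|Y(t+iy)|\le\int_{\mathbb R}|\widehat Y(u)|e^{y_0|u|}du\ll T^{1/2+y_0}+M\sum_{p,q}(pq)^{y_0-k/2}\ll M.$$
By (3), the functions $F_t/M$ with $t\in\mathcal G$ and $T$ large are uniformly bounded on the rectangle $|\operatorname{Re}h|<R+2$, $|\operatorname{Im}h|<y_0$. Each has modulus $\gg1$ at some point $h_t\in[-R,R]$. By the theorems of Montel and Hurwitz, they have a uniformly bounded number of zeros in $[-1,1]$.

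Divide $[T,2T]$ into equal intervals of length between $1/2$ and $1$. Those meeting $\mathcal G$ contain $O(T)$ zeros in total. The others form maximal runs, whose total length is $O(T^{1-\varepsilon_0})$.

A run of length $\ell$ has a point $t\in\mathcal G$ within distance $1$ of one of its ends. Stirling's formula, the recursion for $\Gamma$, the growth bound for $\zeta_\alpha$ and the functional equation give $|Y(t+h)|\le T^{O(1+|h|)}$ for complex $|h|\le T/2$. By (2) and Lemma 1, the same bound holds for $F_t(h)$ when $|h|\le T/4$.

Apply Jensen's formula with centre $h_t$ and radii $\ell+R+1$ and $2(\ell+R+1)$. It shows that the run contains $O(\ell\log T)$ zeros. All the runs together therefore contain $o(T)$ zeros. ∎

## 7. The case $\alpha=2$

Here $M=\sqrt{\log T}$, which is larger than the contribution of any one coefficient or cusp. We show instead that the different shifts carry their mass on nearly disjoint sets.

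Two devices are borrowed. The first is the truncated square root of a Dirichlet series, as in Heath-Brown's work on fractional moments [HB]. The second is the restriction to integers with typical factorization in a fourth moment, which goes back to Erdős's multiplication table problem; compare [SX].

Write $L(s)=\zeta_{\mathbb Q(i)}(s)=\sum a(n)n^{-s}$ and
$$L(s)^{1/2}=\sum_n\frac{\beta(n)}{n^s}=(1-2^{-s})^{-1/2}\prod_{p\equiv1\,(4)}(1-p^{-s})^{-1}\prod_{p\equiv3\,(4)}(1-p^{-2s})^{-1/2}.$$
Call the primes $p\equiv1\pmod4$ *split*, and let $\mathcal B$ be the set of positive sums of two squares. Then $0\le\beta\le\mathbf 1_{\mathcal B}$, and $\beta(pn)=\beta(n)$ for split $p$. By Landau's classical estimates, both $\mathcal B$ and the set of products of split primes have counting function $\asymp x/\sqrt{\log x}$.

Let $X=T^{1/10}$, and let $A\ge1$ be a constant to be chosen. Put
$$s_n=\beta(n)n^{-1/2-A/\log X}\mathbf 1_{n\le X},\qquad S(t)=\sum_ns_nn^{-it},\qquad\Sigma=\sum_ns_n^2.$$
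For large $T$ we have, with absolute constants,
$$\sqrt{(\log X)/A}\ll\Sigma\ll\sqrt{\log X}.\tag{15}$$
The lower bound comes from the products of split primes up to $X^{1/A}$.

For $m\ne n$ we have $\mathbb E\,(m/n)^{i(t+h)}\ll\max(m,n)/T$, uniformly in real $h$. So the off-diagonal terms in all the second and fourth moments below contribute $O(X^4/T)=o(1)$. These moment estimates are uniform under translation of $t$.

### Step 1. Separating one shift

Let
$$U(t)=\max\Big(0,\ |b_1||S(t+\lambda_1)|^2-\sum_{j\ge2}|b_j||S(t+\lambda_j)|^2\Big).$$
We claim that, for fixed $A$ and uniformly in real $h$,
$$\mathbb E\,U(t+h)\ge(1-o(1))\,|b_1|\,\Sigma.\tag{16}$$
By the uniformity just noted, it suffices to write the proof for $h=0$.

Fix a large $y$. With $p$ running over the split primes up to $y$, put
$$P(t)=\sum_pp^{-1/2+i(t+\lambda_1)},\qquad \ell_j=\sum_pp^{-1-i(\lambda_j-\lambda_1)}.$$
If $m_1,m_2$ are fixed coprime products of split primes, then
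$$\mathbb E\,|S(t+\lambda)|^2(m_1/m_2)^{i(t+\lambda)}=\sum_ds_{dm_1}s_{dm_2}+o(1)=\big((m_1m_2)^{-1/2}+o(1)\big)\Sigma.$$
Consider the measure $d\mu_j=|S(t+\lambda_j)|^2dt/(T\Sigma)$ on $[T,2T]$. The last formula shows that $\mu_j$ has mass $1+o(1)$, and that
$$\int P\,d\mu_j=\ell_j+o(1),\qquad\int|P|^2d\mu_j\le\ell_1+|\ell_j|^2+o(1),$$
uniformly in $j$. For $E=\{t:|P(t)|\ge\ell_1/2\}$, Chebyshev's inequality gives
$$\mu_1(E)\ge1-\frac4{\ell_1}-o(1),\qquad \mu_j(E)\le\min\Big(1,\frac{4(\ell_1+|\ell_j|^2)}{\ell_1^2}\Big)+o(1).$$
Also
$$\mathbb E\,U\ge\Sigma\cdot\Big(|b_1|\mu_1(E)-\sum_{j\ge2}|b_j|\mu_j(E)\Big).$$

As $y\to\infty$ we have $\ell_1\to\infty$. Each $\ell_j$ with $j\ge2$ stays bounded, by the prime number theorem modulo $4$. Let $T\to\infty$ and then $y\to\infty$, using dominated convergence in $j$. This proves (16).

### Step 2. Comparing $S^2$ with a truncation of $L$

Fix smooth functions $\chi_0$ and $\chi_1$, supported in $[-1,1]$ and $[1/2,3]$ respectively, with $\chi_0+\chi_1=1$ on $[0,2]$. For $r=0,1$ put
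$$\psi_r(v)=e^{-Av}\chi_r(v),\qquad K_r(h)=\frac1{2\pi}\int_{\mathbb R}\psi_r\Big(\frac v{\log X}\Big)e^{ivh}dv.$$
Then $\int K_r(h)n^{-ih}dh=\psi_r(\log n/\log X)$, and $\|K_r\|_1\ll\|\psi_r\|_1+\|\psi_r''\|_1$. Define
$$D(t)=\sum_n\frac{a(n)}{n^{1/2+it}}\,\psi_0\Big(\frac{\log n}{\log X}\Big),\qquad S_0(t)=\sum_{n\le X}\frac{\beta(n)}{n^{1/2+it}}.$$
The Dirichlet coefficients of $S_0^2$ are supported on $n\le X^2$ and equal $a(n)$ for $n\le X$. Hence
$$S(t)^2=D(t)+\int_{\mathbb R}S_0(t+h)^2K_1(h)\,dh.$$
Therefore, uniformly in real $h$,
$$\mathbb E|S(t+h)^2-D(t+h)|\ll A^2e^{-A/2}\sqrt{\log X}.$$
By (15) we can fix $A$ so large that
$$\sum_j|b_j|\,\mathbb E\big|(S^2-D)(t+h+\lambda_j)\big|\le\tfrac14|b_1|\Sigma.\tag{17}$$

### Step 3. Comparing the truncation with $G$

Put $\Delta(t)=\sum_jb_j(t/\pi)^{i\lambda_j}D(t+\lambda_j)$. For every $J$, integration by parts gives
$$K_0(h)\ll_JX^{|\operatorname{Im}h|}(\log X)(1+|h|\log X)^{-J}.$$
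For $t\asymp T$, move the contour to $\operatorname{Im}h=-1$ and integrate termwise to get
$$\int_{\mathbb R}L(\tfrac12+it+ih)K_0(h)\,dh=D(t)+O(1/T).$$
The error term comes from the pole of $L$.

By (1) and (8), $\int_{T/4}^{4T}|L(\frac12+it)|\,dt\ll T\log T$. So the range $1<|h|\le T/2$ contributes $o(1)$ in mean. The range $|h|>T/2$ is negligible by polynomial growth. Using (1) for $|h|\le1$, we obtain
$$4\gamma(t)\Delta(t)=\int_{-1}^1G(t+h)(t/\pi)^{-ih}K_0(h)\,dh+\mathcal E_0(t),$$
where $\int_T^{2T+1}|\mathcal E_0|=o(T)$. Since $\|K_0\|_1\ll1$, it follows that
$$\int_0^1|\Delta(t+h)|\,dh\ll\int_{t-2}^{t+2}|G|+\mathcal E(t),\qquad \mathcal E\ge0,\quad\mathbb E\,\mathcal E=o(1).\tag{18}$$

### Step 4. Typical integers

Let $P_l=\exp(e^l)$. Let $\Omega_l(n)$ count the split prime factors $p\le P_l$ of $n$, with multiplicity. For fixed $0<\rho<2$ and $x\ge2$, bounding by the Euler product and using Mertens' theorem gives
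$$\sum_{n\le x,\ n\in\mathcal B}\frac{\rho^{\Omega_l(n)}}n\ll e^{(\rho-1)l/2}\sqrt{\log x},\tag{19}$$
provided that $\rho\ge1$ or $x\ge P_{l-1}$.

Call $n$ *typical* if $\Omega_l(n)\le\frac35l+C$ for every integer $l\ge0$. Write $S=S_1+S_2$, where $S_1$ contains the typical $n$. By (19) with $\rho=6/5$,
$$\sum_{n\text{ not typical}}s_n^2\ll(6/5)^{-C}\sqrt{\log X}\,\sum_{l\ge0}\exp\Big(l\Big(\frac1{10}-\frac35\log\frac65\Big)\Big).$$
The series converges, since $\frac35\log\frac65>0.109$. Fix $C$ so large that, uniformly in real $h$,
$$\mathbb E|S_2(t+h)|^2\le\Sigma/8.\tag{20}$$

Let $Q(t)=\int_0^1|S_1(t+\lambda_1+h)|^2dh$. We claim that
$$\mathbb E\,Q^2\ll\log X.\tag{21}$$
Take a multiple $w\ge0$ of a Fejér kernel, with $w\ge1$ on $[0,1]$ and $\widehat w$ supported in $[-1,1]$. Then
$$Q(t)\le\sum_{m,n\text{ typical}}s_ms_n(n/m)^{i(t+\lambda_1)}\,\widehat w(\log(m/n)).$$
In the mean square of the right side, the diagonal terms have $m/n=m'/n'$. Write
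$$(m,n,m',n')=(de_1,de_2,d'e_1,d'e_2),\qquad\gcd(e_1,e_2)=1.$$
A prime $p\equiv3\pmod4$ divides at most one of $e_1,e_2$, so $d,d',e_1,e_2$ all lie in $\mathcal B$. Thus
$$\mathbb E\,Q^2\ll1+\sum\frac1{dd'e_1e_2},$$
where the variables lie in $\mathcal B\cap[1,X]$, $|\log(e_1/e_2)|\le1$, and $de_1$ is typical.

Group the terms by the least $l\ge0$ with $e_1\le P_l$. Then $P_{l-1}\le X$. The sum over $e_2$ is $O(e^{-l/2})$ by Landau's estimate, and the sum over $d'$ is $O(\sqrt{\log X})$. With $\rho=3/5$, the indicator that $de_1$ is typical is at most
$$\rho^{\Omega_l(d)+\Omega_l(e_1)-3l/5-C}.$$
Apply (19) to $d\le X$ and to $e_1\le P_l$. This gives
$$\mathbb E\,Q^2\ll\log X\sum_{l\ge0}\exp\Big(l\Big(\rho-1-\frac35\log\rho\Big)\Big).$$
Since $\rho-1-\frac35\log\rho<-0.09$, (21) follows.

### Step 5. Conclusion

Pointwise we have
$$|\Delta(t)|\ge U(t)-\sum_j|b_j|\,|(S^2-D)(t+\lambda_j)|$$
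and
$$2|b_1||S_1(t+\lambda_1)|^2\ge U(t)-2|b_1||S_2(t+\lambda_1)|^2.$$
Define
$$\Xi(t)=\min\Big(\int_0^1|\Delta(t+h)|\,dh,\ 2|b_1|Q(t)\Big).$$
By (16), (17) and (20), $\mathbb E\,\Xi\ge(\frac12-o(1))|b_1|\Sigma\gg M$. By (21), $\mathbb E\,\Xi^2\ll M^2$. The Paley–Zygmund inequality gives $\Xi\gg M$ with probability $\gg1$.

By (18), (12) holds with $R=2$. This completes the proof of Theorem 1(a). ∎

## 8. Finite sums: proof of Theorem 1(c)

We use the principle of Bombieri–Hejhal [BH] and Selberg [S3] that one term dominates on most short intervals.

Let $L=\zeta$ if $\alpha=1$, and $L=\zeta_{\mathbb Q(i)}$ if $\alpha=2$. Write $a(n)$ for its coefficients, and put $\mathcal L(t)=L(\frac12+2it/\alpha)$. Then $|Y|\asymp|\mathcal L|$ for $t\asymp T$. We quote two known results, after a linear change of variable.

**(S1)** There are a Dirichlet polynomial $\phi$ and a real function $Z$, where $Z$ has the sign of $\Lambda$ and $|Z|\asymp|\mathcal L|$ for $t\asymp T$, with the following property. For every sufficiently large fixed $A$, with $H=A/\log T$ and $T\ge T_0(A)$,
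$$\mathbb E|\mathcal L\phi^2|^2\ll1,\qquad \mathbb E\Big|\int_t^{t+H}Z|\phi|^2\Big|^2+\mathbb E\Big|\int_t^{t+H}(\mathcal L\phi^2-1)\Big|^2\ll\frac{H^2}{A^{1/3}}.$$

**(S2)** For some fixed $0<\theta<1$,
$$\mathbb E\Big|\log|\mathcal L(t)|-\operatorname{Re}\sum_{p<T^\theta}a(p)p^{-1/2-2it/\alpha}\Big|^2\ll1.$$

For $\zeta$ these are due to Selberg [S1, S2]; see [D, §§2–3] for this form. For $\zeta_{\mathbb Q(i)}$, see [Re, §3].

Let the sum have $n$ terms. A bounded translation of $t$ changes probabilities by only $O(1/T)$.

*Each term takes both signs.* By (S1) and Markov's inequality, we can fix $A$ so that, outside an event of probability $1/(5n)$,
$$\int_t^{t+H}|Z||\phi|^2\gg H,\qquad\Big|\int_t^{t+H}Z|\phi|^2\Big|\le\frac12\int_t^{t+H}|Z||\phi|^2,\qquad\int_t^{t+H}Z^2|\phi|^4\ll H.$$
The positive and negative parts of $Z|\phi|^2$ then each have integral $\gg H$. By Cauchy–Schwarz, each sign occurs on a set of measure at least $\rho H$, for a constant $\rho>0$. With probability at least $3/4$, this holds for all $n$ functions $h\mapsto Y(t+\lambda_j+h)$ on $[0,H]$.

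*The sizes vary little.* For $0\le h\le H$,
$$\sum_{p<T^\theta}\frac{a(p)^2|1-p^{-2ih/\alpha}|^2}p\ll A^2.$$
By (S2) and the mean value theorem for Dirichlet polynomials,
$$\mathbb P\big(\big|\log|\mathcal L(t+h)/\mathcal L(t)|\big|>V\big)\ll A^2/V^2+o(1).$$
Let $\mathcal X_t$ be the set of $h\in[0,H]$ for which some $\log|\mathcal L(t+\lambda_j+h)|$ differs from its value at $h=0$ by more than $V$. For a large fixed $V$, the measure of $\mathcal X_t$ is less than $\rho H$ with probability at least $3/4$.

*One term dominates.* For fixed real $\lambda\ne0$, the sum
$$\operatorname{Re}\sum_{p<T^\theta}a(p)(1-p^{-i\lambda})p^{-1/2-2it/\alpha}$$
is asymptotically normal, by the central limit theorem for prime sums [Bo, §3.2]. Its variance is $\asymp\log\log T$, by the prime number theorem modulo $4$. With (S2), this shows that the pairwise distances between the numbers $\log|\mathcal L(t+\lambda_j)|$ tend to infinity in probability.

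Combine these three facts with (2) and Lemma 1. With probability at least $1/2-o(1)$, there is an index $j$ such that $F_t(h)$ has the sign of $b_jY(t+\lambda_j+h)$ on $[0,H]\setminus\mathcal X_t$, and both signs occur on this set. Then $F$ changes sign in $(t,t+H)$. Hence $N^*(T)\gg T/H\gg T\log T$. ∎

## 9. Cusp forms and Dirichlet $L$-functions

**Theorem 3.** *Let $k,\ell>0$, and let $f(\tau)=\sum_{n\ge1}a_ne^{i\ell n\tau}\not\equiv0$ be holomorphic in the upper half-plane. Suppose that*
$$f(i/x)=x^k\,\overline{f(ix)}\quad(x>0),\qquad(\operatorname{Im}\tau)^{k/2}|f(\tau)|\ll\max_{g\in SL_2(\mathbb Z)}(\operatorname{Im}g\tau)^{1/4}.$$
*Then Theorem 1(a) holds with $\Lambda(t)=\int_0^\infty f(ix)x^{k/2+it-1}dx$.*

*Proof.* The first hypothesis makes $\Lambda$ real. The second gives polynomial growth of the $a_n$. By Hecke's theory, $\Lambda(t)$ is the value at $s=k/2+it$ of the entire continuation of $\ell^{-s}\Gamma(s)\sum a_nn^{-s}$, and the continued Dirichlet series has polynomial growth in strips.

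Formula (4) becomes $\widehat Y(u)=2\pi T^{(1-k)/2}x^{k/2}f(ix)$. Lemma 3 holds with $y_{p,q}^{1/4}$ in place of $y_{p,q}^{k/2}$, and with all coprime pairs in place of $\mathcal R$.

The proof of Lemma 4 then applies with $\kappa=3/4$ and $M=1$. The extra pair $(1,1)$ adds $O(T^{3/4})$ to (11), so (9) still holds for $H\le T^{1/4}$. This suffices for Proposition 5.

Finally, §5 applies with the first nonzero coefficient $a_{n_0}$ in place of $r_\alpha(1)$, and with $\xi$ chosen near $\log(t/(\ell n_0))$. ∎

After multiplication by a constant of modulus one, the hypotheses hold for:

- the additively twisted cusp forms of [RY, Theorem 1.4];
- all positive integer powers of the theta series of an odd primitive character;
- the theta series of any even primitive character of modulus greater than $1$.

The first two families are cusp forms, and the third has weight $1/2$. The argument of Corollary 2 applies to all three. Their shifted combinations therefore have $\gg T$ critical zeros in $[T,2T]$ for every complex $z$. For cusp forms, the earlier bound [Ri, Theorem 1.2] was $\gg T^{1/2}$ along a sequence of $T$, for symmetric shifts and small real $z$.
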